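\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cI{{\mathcal I}}
\def\bE{{\mathbb E}}
\def\bF{{\mathbb F}}
\def\one{{\mathbf 1}}
\def\CFB{C_{\mathsf{FB}}}
\def\KL{D_{\mathrm{KL}}}
\def\PSPACE{\mathsf{PSPACE}}

\title{Approximating the Feedback Capacity of Unifilar Channels with Large Alphabet is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback capacity of a unifilar finite state channel (FSC) is the value of a dynamic program whose cost grows exponentially with the number of states. Reinforcement learning (RL) and Q-graph bounds have been used to avoid this cost on particular channels. We determine whether it can be avoided in general. Approximating the feedback capacity of a strongly connected unifilar FSC to inverse polynomial accuracy is PSPACE-complete. Hardness already holds for $q$-ary channels whose state is the previous input, as in the Ising channel, with all transition probabilities of order $1/q$ and with error $q^{-\delta}$ for any fixed $\delta>0$. It also holds for channels with binary input and binary output. As a consequence, policies computed by networks of polynomial size cannot always come this close to the capacity unless $\mathsf{MA}=\PSPACE$, however they are trained. The same is true of duality bounds on Q-graphs of polynomial size unless $\mathsf{NP}=\PSPACE$. In the other direction, the capacity normalized by the logarithm of the output alphabet size can be computed to any fixed accuracy in polynomial time. The hardness proof builds a channel on which approaching the capacity requires the encoder to act as the prover in an interactive proof.
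\end{abstract}

\section{Introduction}\label{sec:intro}

The feedback capacity of a unifilar FSC is the optimal average reward of a Markov decision process (MDP) whose state is the decoder's belief about the channel state \cite{PCVW}. This formulation led to the capacities of the trapdoor and binary Ising channels \cite{PCVW,EP}. Its numerical solution, however, requires a grid on a simplex whose dimension grows with the number of states. Aharoni, Sabag and Permuter \cite{ASP} replaced the grid by neural networks trained with RL. The learned policy gives a lower bound. A Q-graph \cite{SPP} extracted from it gives an upper bound through duality \cite{SP,HSAP}. In this way they solved the Ising channel for alphabets of size at most $8$ and evaluated it for alphabets of size up to $150$. A recent account of these methods is \cite{survey}.

Their work raises a basic question. Can the feedback capacity be computed at a cost polynomial in the alphabet size, as it can for memoryless channels? There is reason to hope so, because the encoder of a unifilar FSC knows the state, and every finite-horizon problem is a concave maximization under linear constraints.

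We show that the answer is negative unless $\mathsf P=\PSPACE$, and we identify the exact complexity class. Approximation to inverse polynomial accuracy is PSPACE-complete, even when the channel remembers only its previous input. The obstruction applies separately to the two halves of the method of \cite{ASP}: under standard assumptions, neither small policies nor small Q-graphs exist for all channels. It concerns high accuracy only. For a fixed accuracy of the normalized capacity we give a polynomial time algorithm.

The closest earlier result is due to Agarwal \cite{Agarwal}. He showed that approximating the feedback capacity of a general Markov channel to within $0.1$ bit is PSPACE-hard, by embedding the partially observed MDPs of \cite{PT}. That source of hardness is a state hidden from the encoder, and it is absent from unifilar FSCs. In fact, by Theorem~\ref{thm:alg} below, PSPACE-hardness at constant accuracy would put $\PSPACE$ in quasi-polynomial time if it held for the channels studied here. Grigorescu, Boche, Schaefer and Poor \cite{GBSP} proved that the feedback capacity of unifilar FSCs is not a computable function of real channel parameters. Their argument uses a limit channel whose capacity depends on the initial state. Majumdar \cite{Majumdar} studies exact comparison with a threshold and leaves approximation aside. These two works do not bound the cost of approximating the capacity of a strongly connected channel with rational parameters.

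Our reduction starts from the interactive proof for quantified Boolean formulas \cite{LFKN,Shamir,Shen}, and from Shamir's observation that its verifier needs little memory if it can read its coins again. The new step is to obtain this ability from a channel that remembers neither its outputs nor more than one input. The encoder reports the old coins itself. It can also send well-rewarded decoy signals, which leave a correlation in the output and so waste entropy. Truthful reports cancel this correlation, and false reports do not. Two ingredients have relatives elsewhere. Control of a process toward a prescribed output law is studied in \cite{FKS}, where the exact problem is shown to be undecidable. Enforcing an input constraint by a loss of information is studied in \cite{Varshney}.

Section~\ref{sec:prelim} fixes the notation and the computational problem, and Section~\ref{sec:main} states the results. Section~\ref{sec:hard} proves hardness, and Section~\ref{sec:alg} gives the algorithms. Section~\ref{sec:small} treats policies and Q-graphs of polynomial size. Section~\ref{sec:conc} concludes.

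\section{Preliminaries}\label{sec:prelim}

We first recall the channel model and its capacity. We then define memory-one channels, the duality bound and the computational problem.

\subsection{Notation}
We write $x^t=(x_1,\dots,x_t)$ and $[T]=\{1,\dots,T\}$, and $\one[\cdot]$ is an indicator. A \emph{sign} is an element of $\{-1,1\}$. Logarithms are natural unless a base is shown, so information is measured in nats.

\subsection{Unifilar Finite State Channels}
A unifilar FSC has finite alphabets $\cX,\cY,\cS$, a transition law $W(y|x,s)$ and a function $f$. At time $t$ the output $Y_t$ is drawn from $W(\cdot|X_t,S_{t-1})$, and the state becomes $S_t=f(X_t,S_{t-1},Y_t)$. The channel is \emph{strongly connected} if every state can be reached from every state through transitions of positive probability. We assume $|\cY|\ge2$.

Let $\eta(x,s)$ be the entropy of $W(\cdot|x,s)$. For a causal input policy define
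\begin{equation}\label{eq:In}
\cI_n=\sum_{t=1}^n I(X_t,S_{t-1};Y_t|Y^{t-1})=H(Y^n)-\sum_{t=1}^n\bE\,\eta(X_t,S_{t-1}).
\end{equation}

\begin{theorem}[\cite{PCVW}]\label{thm:cap}
For a strongly connected unifilar FSC whose initial state is known to both terminals, the feedback capacity does not depend on that state and equals
\[
\CFB=\lim_{n\to\infty}\frac1n\max_{\{p(x_t|s_{t-1},y^{t-1})\}_{t=1}^n}\cI_n .
\]
\end{theorem}

The quantity $\cI_n$ depends only on the laws of the triples $(S_{t-1},X_t,Y^{t-1})$. For any causal policy, these laws are reproduced by a policy of the form in Theorem~\ref{thm:cap}. We may therefore allow policies with additional memory and private randomness.

\subsection{Memory-One Channels}
A unifilar FSC has \emph{memory one} if $\cS=\cX$ and $S_t=X_t$. Its law is then $W(y|x,x')$, where $x'$ is the previous input, and it is strongly connected. The Ising channel is the example $W(y|x,x')=\frac12\one[y=x]+\frac12\one[y=x']$. We call a memory-one channel \emph{balanced} if $|\cX|=|\cY|=q$ and
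\[
\frac1{10q}\le W(y|x,x')\le\frac3q\qquad\text{for all }x,x',y .
\]

\subsection{Q-graphs and the Duality Bound}
A Q-graph is a finite set of nodes together with a map $\phi$ that takes a node and an output to the next node. A test distribution assigns a law $\tilde P(\cdot|\omega)$ on $\cY$ to each node $\omega$. These data define a finite MDP with state $(s,\omega)$, action $x$ and reward $\KL(W(\cdot|x,s)\|\tilde P(\cdot|\omega))$. Its next state is $(f(x,s,Y),\phi(\omega,Y))$, where $Y\sim W(\cdot|x,s)$. The \emph{duality bound} is the optimal average reward of this MDP, maximized over the initial state. For a strongly connected unifilar FSC it is at least $\CFB$ \cite{SP,HSAP}.

\subsection{The Computational Problem}
A channel is given by the full tables of $W$ and $f$, with rational probabilities written in binary. We denote the length of this description by $L$. In the problem \textsc{Feedback-Capacity}, the input is a strongly connected unifilar FSC, a rational number $c$ and an integer $k\ge1$ written in unary. The task is to distinguish $\CFB\le c$ from $\CFB\ge c+1/k$, given that one of them holds.

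The class $\PSPACE$ consists of the problems solvable in polynomial space. Deciding whether a closed quantified Boolean formula (QBF) with a 3-CNF matrix is true is complete for it. The class $\mathsf{MA}$ consists of the problems whose positive instances have certificates of polynomial length that can be checked in randomized polynomial time. Either of the equalities $\mathsf{NP}=\PSPACE$ and $\mathsf{MA}=\PSPACE$ would collapse the polynomial hierarchy. See \cite{AB} for these facts.

\section{Main Results}\label{sec:main}

We state the hardness theorem and the algorithms, and then the consequences for policies and Q-graphs.

\subsection{Complexity of the Feedback Capacity}

\begin{theorem}[Hardness]\label{thm:hard}
Fix $\delta>0$. It is PSPACE-hard to approximate $\CFB$ to within additive error $|\cS|^{-\delta}$ in each of the following classes.
\begin{enumerate}
\item Balanced memory-one channels, for which $|\cX|=|\cY|=|\cS|=q$.
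\item Strongly connected unifilar FSCs with $|\cX|=|\cY|=2$ and all transition probabilities in $[\frac1{10},\frac9{10}]$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}. The probabilities in the hard instances have $O(\log|\cS|)$ binary digits. Thus the difficulty is not caused by rare transitions or long numbers. In the first class it is not caused by slow mixing either.

\begin{theorem}[Algorithms]\label{thm:alg}
For a strongly connected unifilar FSC and a rational $\varepsilon\in(0,1]$, the capacity $\CFB$ can be computed deterministically
\begin{enumerate}
\item to within $\varepsilon$, in space polynomial in $L$ and $1/\varepsilon$;
\item to within $\varepsilon\ln|\cY|$, in time $L^{O(1)}(2|\cS|)^{O(1/\varepsilon)}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}. For $q$-ary memory-one channels, the second part computes $\CFB/\ln q$, the quantity plotted in \cite{ASP}, to any fixed accuracy in time polynomial in $q$. For a fixed error in nats, it takes polynomial time when $|\cY|$ is bounded and quasi-polynomial time in general. The two theorems give the following classification.

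\begin{corollary}[Completeness]\label{cor:complete}
\textsc{Feedback-Capacity} is PSPACE-complete, and remains so on each class in Theorem~\ref{thm:hard}. An algorithm that approximates $\CFB$ to within $\varepsilon$ in time polynomial in $L$ and $1/\varepsilon$ exists if and only if $\mathsf P=\PSPACE$.
\end{corollary}

\subsection{Limits of Small Policies and Q-graphs}

A \emph{circuit policy} for a memory-one channel keeps a binary word $M_t$ of fixed length. One Boolean circuit computes $M_t$ from $(M_{t-1},Y_t)$. Another computes the dyadic probability vector $p(\cdot|X_{t-1},M_{t-1})$ from which $X_t$ is drawn. The \emph{size} of the policy is the total size of the two circuits, and its \emph{rate} is $\limsup_n\cI_n/n$. An actor network as in \cite{ASP}, evaluated in finite precision together with its belief update, is a circuit policy.

\begin{theorem}[Policies and Q-graphs of polynomial size]\label{thm:small}
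Let $P$ be any polynomial.
\begin{enumerate}
\item Suppose that for every balanced memory-one channel and every $k$, some circuit policy of size at most $P(L,k)$ has rate at least $\CFB-1/k$. Then $\mathsf{MA}=\PSPACE$.
\item Suppose that for every balanced memory-one channel and every $k$, some Q-graph with at most $P(L,k)$ nodes and some test distribution give a duality bound of at most $\CFB+1/k$. Then $\mathsf{NP}=\PSPACE$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:small} is proved in Section~\ref{sec:small}. Its hypotheses ask only that the policy or the graph exist. They place no limit on the time spent finding it.

\section{From Quantified Boolean Formulas to Memory-One Channels}\label{sec:hard}

We turn a QBF into a game on a graph, and then turn the game into a channel. We bound the capacity from below when the formula is true, and from above when it is false.

\subsection{The Recall Game}
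A \emph{recall game} of length $T$ consists of the following data.
\begin{itemize}
\item A directed graph with nonempty layers $1,\dots,T$. Each edge goes from one layer to the next, and every vertex outside layer $T$ has an outgoing edge. Some vertices of layer $T$ are \emph{accepting}.
\item A nonempty set $\cR\subseteq\{2,\dots,T\}$ of \emph{read steps}, and for each $i\in\cR$ an earlier step $\tau(i)<i$.
\item A sign $e(v)$ for each vertex $v$ whose layer is in $\cR$.
\end{itemize}
At step $t$, a prover chooses a vertex $v_t$ in layer $t$, following an edge from $v_{t-1}$ if $t>1$. A fair random sign $B_t$, called a \emph{coin}, is then drawn and shown to the prover. The read at step $i\in\cR$ is \emph{truthful} if $e(v_i)=B_{\tau(i)}$. The prover \emph{wins} if all reads are truthful and $v_T$ is accepting.

\begin{lemma}\label{lem:game}
From a QBF $\Phi$ one can construct in polynomial time a recall game whose length $T\ge32$ is a power of two, with the following properties. If $\Phi$ is true, some deterministic strategy always wins. If $\Phi$ is false, every strategy wins with probability at most $1/2$.
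\end{lemma}

The lemma is a form of the protocol of \cite{Shamir,Shen}. Its proof is given in Appendix~\ref{app:game}.

\subsection{The Channel}
Fix the game of Lemma~\ref{lem:game}. Put $m=|\cR|<T$ and
\begin{equation}\label{eq:const}
\theta=T^{-4},\qquad \lambda=\frac1{8T^6},\qquad r=\frac{\lambda\theta}{T}=\frac1{8T^{11}},\qquad \gamma=\frac rT=\frac1{8T^{12}}.
\end{equation}

\subsubsection{The graph}
For each $i\in\cR$ and each sign $u$, add to the graph a separate \emph{decoy path}
\[
d(i,u,1)\to d(i,u,2)\to\dots\to d(i,u,T),
\]
where $d(i,u,t)$ lies in layer $t$. Then add an edge from every vertex of layer $T$ to every vertex of layer $1$. The original vertices are called \emph{game vertices}, and $\ell(v)$ denotes the layer of $v$.

Each vertex has two biases, $\alpha(v)$ and $\beta(v)$, and a reward $R(v)$. These are zero except in the following cases:
\begin{align*}
\alpha(v)&=u/2 &&\text{if }v=d(i,u,\tau(i)),\\
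\beta(v)&=\theta e(v) &&\text{if $v$ is a game vertex with }\ell(v)\in\cR,\\
\beta(v)&=-2m\theta u &&\text{if }v=d(i,u,i),\\
R(v)&=2r &&\text{if $v$ is an accepting game vertex},\\
R(v)&=(2m+1)r &&\text{if }v=d(i,u,T).
\end{align*}
Both biases are at most $1/2$ in absolute value, and at each vertex at least one of them is zero.

\subsubsection{The transition law}
An input is a pair $x=(v,\sigma)$ of a vertex and a sign. Every input is allowed at every time. An output is $y=(b,j,d,z)$, where $b,d,z$ are signs and $j\in[T]$. If the previous input is $x'=(v',\sigma')$, let
\begin{equation}\label{eq:W}
W(y|x,x')=\frac1{8T}\bigl(1+\alpha(v)b\bigr)\bigl(1+\beta(v)\,d\,\one[j=\ell(v)]\bigr)\bigl(1+\kappa(v',v)\,\sigma z\bigr),
\end{equation}
where $\kappa$ is specified below. We write $X_t=(V_t,\sigma_t)$ and $Y_t=(B_t,J_t,D_t,Z_t)$.

The sign $B_t$ serves as the coin. The index $J_t$ is uniform, and $D_t$ carries the bias $\beta$ only when $J_t$ names the current layer. The sign $Z_t$ is the output of a binary symmetric channel whose quality pays the reward.

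Let $U$ be the uniform law on $\cY$, and put $\psi(a)=\frac{1+a}2\ln(1+a)+\frac{1-a}2\ln(1-a)$. Then
\[
g(v',v):=\KL\bigl(W(\cdot|x,x')\|U\bigr)=\psi(\alpha(v))+\frac{\psi(\beta(v))}{T}+\psi(\kappa(v',v)).
\]
The first two terms sum to at most $\psi(1/2)<2/15$. If $(v',v)$ is not an edge, set $\kappa(v',v)=0$. Then
\begin{equation}\label{eq:nonedge}
g(v',v)\le\tfrac13-\tfrac15\qquad\text{for non-edges}.
\end{equation}
On $[0,4/5]$ the function $\psi$ increases from $0$ to more than $0.36$, with slope below $2$. Also $1/3+R(v)<0.34$. For each edge, bisection therefore finds in polynomial time a dyadic $\kappa(v',v)\in[0,4/5]$ with $O(\log T)$ digits such that
\begin{equation}\label{eq:edge}
\bigl|g(v',v)-\tfrac13-R(v)\bigr|\le\gamma/16\qquad\text{for edges}.
\end{equation}
This completes the definition of the channel. It has memory one, its description is computable in polynomial time, and
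\begin{equation}\label{eq:bounded}
\frac1{10}\le 8T\cdot W(y|x,x')\le\frac{27}{10}.
\end{equation}

For every policy,
\begin{equation}\label{eq:split}
I(X_t,X_{t-1};Y_t|Y^{t-1})=\bE\,g(V_{t-1},V_t)-\bE\,\KL\bigl(P_{Y_t|Y^{t-1}}\|U\bigr).
\end{equation}
So the encoder should follow edges and collect rewards while keeping the output nearly uniform and independent over time. Decoys pay more than the game does. Used alone, they would lose more through the last term of \eqref{eq:split} than they gain.

\subsection{Lower Bound for a True Formula}

\begin{lemma}\label{lem:lower}
If $\Phi$ is true, then $\CFB\ge\frac13+\gamma\bigl(m+\frac{11}8\bigr)$.
\end{lemma}

\begin{proof}
Start from a vertex of layer $T$, and divide time into episodes of $T$ uses. Draw the signs $\sigma_t$ independently and uniformly. Independently in each episode, the encoder makes one of two choices with equal probability. It either plays the winning strategy, with the outputs $B_t$ as coins, or follows the decoy path of a uniformly chosen pair $(i,u)$. Only edges are used, and the expected reward of an episode is
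\[
\tfrac12\cdot2r+\tfrac12(2m+1)r=\bigl(m+\tfrac32\bigr)r .
\]

The signs $\sigma_t$ affect only the outputs $Z_t$. Hence the $Z_t$ are independent uniform signs, independent of all other outputs. The remaining outputs are independent from one episode to the next. By the chain rule, the last term of \eqref{eq:split}, summed over an episode, is the divergence of the law of $(B^T,J^T,D^T)$ from the uniform law. Let $\Lambda$ be the ratio of these two laws, and put
\[
\xi_i=B_{\tau(i)}D_i\one[J_i=i],\qquad i\in\cR .
\]
Under the winning strategy, $\alpha=0$ and $e(V_i)=B_{\tau(i)}$. So \eqref{eq:W} gives the ratio $\prod_{i\in\cR}(1+\theta\xi_i)$. On the decoy path $(i,u)$ the ratio is
\[
\bigl(1+\tfrac u2B_{\tau(i)}\bigr)\bigl(1-2m\theta uD_i\one[J_i=i]\bigr),
\]
and its average over $u$ is $1-m\theta\xi_i$. Averaging over $i$ and over the two choices gives
\[
\Lambda=\frac12\prod_{i\in\cR}(1+\theta\xi_i)+\frac12\Bigl(1-\theta\sum_{i\in\cR}\xi_i\Bigr).
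\]
The terms linear in $\theta$ cancel. Since $|\xi_i|\le1$ and $m\theta\le1$,
\[
|\Lambda-1|\le\tfrac12\bigl(e^{m\theta}-1-m\theta\bigr)\le\tfrac12(m\theta)^2 .
\]
The divergence is at most the mean of $(\Lambda-1)^2$ under the uniform law. Per channel use it is therefore at most
\[
\frac{(m\theta)^4}{4T}\le\frac1{4T^{13}}=\frac{2\gamma}T\le\frac\gamma{16}.
\]
By \eqref{eq:edge} and \eqref{eq:split}, the rate of the policy is at least $\frac13+\gamma(m+\frac32)-\frac\gamma{16}-\frac\gamma{16}$.
\end{proof}

\subsection{Upper Bound for a False Formula}

\begin{lemma}\label{lem:upper}
If $\Phi$ is false, then $\CFB\le\frac13+\gamma\bigl(m+\frac98\bigr)$.
\end{lemma}

\begin{proof}
Fix an arbitrary policy. It need not follow edges, and the decoder need not know its current layer. Set $B_t=1$ for $t\le0$.

\emph{Step 1: a test on the outputs.} Define
\[
F_t=\begin{cases}D_t\,B_{t-J_t+\tau(J_t)},&J_t\in\cR,\\0,&J_t\notin\cR.\end{cases}
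\]
The coin in this formula precedes time $t$ by between $1$ and $T-1$ steps. Given $Y^{t-1}$, the variable $F_t$ is a function of $Y_t$ with values in $\{-1,0,1\}$, and it is symmetric under $U$. Thus $\bE_Ue^{-\lambda F_t}\le\cosh\lambda\le e^{\lambda^2/2}$. The variational formula for divergence gives
\begin{equation}\label{eq:gibbs}
-\KL\bigl(P_{Y_t|Y^{t-1}}\|U\bigr)\le\lambda\,\bE[F_t|Y^{t-1}]+\lambda^2/2,
\end{equation}
and $\lambda^2/2=\gamma/16$ by \eqref{eq:const}. Write $\ell=\ell(V_t)$. By \eqref{eq:W},
\[
\bE[F_t|X^t,Y^{t-1}]=\frac{\beta(V_t)}T\,B_{t-\ell+\tau(\ell)},
\]
where the right side is read as zero if $\ell\notin\cR$. Define the \emph{payoff}
\[
\pi_t=R(V_t)+\frac\lambda T\beta(V_t)B_{t-\ell+\tau(\ell)},
\]
and let $N_t$ be the indicator that $(V_{t-1},V_t)$ is not an edge. Combining \eqref{eq:nonedge}, \eqref{eq:edge}, \eqref{eq:split} and \eqref{eq:gibbs}, we obtain
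\begin{equation}\label{eq:step}
I(X_t,X_{t-1};Y_t|Y^{t-1})\le\frac13+\frac\gamma8+\bE\Bigl[\pi_t-\frac15N_t\Bigr].
\end{equation}

\emph{Step 2: one episode.} Consider any strategy that starts in layer $1$ and follows edges to layer $T$. Its payoffs involve only coins drawn during these $T$ steps. We claim that its expected total payoff is at most $(m+1)r$.

On the decoy path $(i,u)$, the total payoff is $(2m+1)r-2mr\,uB_{\tau(i)}$. Since $\bE B_{\tau(i)}=u/2$, its mean is $(m+1)r$.

On game vertices the coins are fair, and the total payoff is
\[
r\sum_{i\in\cR}e(V_i)B_{\tau(i)}+2r\,\one[V_T\text{ is accepting}].
\]
A read that is not truthful lowers the first term by $2r$. So the total is $mr+2r$ if the prover wins, and at most $mr$ otherwise. By Lemma~\ref{lem:game}, its mean is at most $(m+1)r$. This proves the claim.

\emph{Step 3: a Bellman inequality.} Let $\Gamma_t=(V_t,B_{t-T+1},\dots,B_t)$ and $\rho=(m+1)\gamma$. The payoff $\pi_t$ and the conditional law of $\Gamma_t$ given $(X^t,Y^{t-1})$ are determined by $\Gamma_{t-1}$ and $V_t$.

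For a state $\Gamma$ whose vertex is in layer $\ell$, let $\Psi(\Gamma)$ be the largest expected sum of $\pi-\rho$ over the next $T-\ell$ steps, among strategies that follow edges. In particular, $\Psi=0$ in layer $T$. We claim that for every choice of $V_t$,
\begin{equation}\label{eq:bellman}
\pi_t-\rho+\bE[\Psi(\Gamma_t)|X^t,Y^{t-1}]-\Psi(\Gamma_{t-1})\le\frac15N_t .
\end{equation}
For an edge that leaves a layer below $T$, this follows from the definition of $\Psi$. For an edge from layer $T$ to layer $1$, Step 2 bounds the left side by $(m+1)r-T\rho=0$. Finally, $|\pi_t-\rho|\le6Tr$ always holds, so $|\Psi|\le6T^2r$. The left side is therefore at most $18T^2r<1/5$ in every case, which covers non-edges.

Insert \eqref{eq:bellman} in \eqref{eq:step} and sum over $t$. The terms in $\Psi$ telescope, and
\[
\cI_n\le n\Bigl(\frac13+\frac\gamma8+(m+1)\gamma\Bigr)+12T^2r .
\]
Theorem~\ref{thm:cap} completes the proof.
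\end{proof}

This argument is an instance of the duality bound. Its Q-graph stores the last $T$ coins, and its test distribution is proportional to $e^{-\lambda F_t}$. The graph has $2^T$ nodes, but the reduction never has to write it down.

\subsection{Completing the Reduction}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Put $c=\frac13+\gamma(m+\frac98)$ and $\Delta=\gamma/4=1/(32T^{12})$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\begin{equation}\label{eq:gap}
\Phi\text{ false}\ \Longrightarrow\ \CFB\le c,\qquad\qquad \Phi\text{ true}\ \Longrightarrow\ \CFB\ge c+\Delta .
\end{equation}

\emph{Balanced channels.} Choose a power of two $q\ge\max\{|\cX|,8T\}$ such that $2q^{-\delta}<\Delta/(2\log_2q)$. For fixed $\delta$, we can take $q$ polynomial in the length of $\Phi$. Duplicate inputs until there are $q$ of them, and append $\log_2(q/8T)$ independent fair bits to each output.

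Duplicate inputs do not change the capacity. Neither do the appended bits. They supply only common randomness, which can be fixed at a value that minimizes the average error probability of a code. By \eqref{eq:bounded}, the new channel is balanced. By \eqref{eq:gap}, an approximation to within $q^{-\delta}$ decides $\Phi$.

\emph{Binary channels.} Simulate one use of the balanced channel by $2\log_2q$ binary uses. During the first half, the channel reads the bits of the next input $x$ and emits fair bits. During the second half, it ignores its inputs and emits the bits of $y\sim W(\cdot|x,x')$ in order, each from its conditional law given the earlier ones. The state records $x'$, the part of $x$ read so far, and the part of $y$ emitted so far. When $y$ is complete, only $x$ is kept.

This channel is unifilar and strongly connected, and it has between $q$ and $O(q^3)$ states. By \eqref{eq:W}, each output bit has conditional probability in $[\frac1{10},\frac9{10}]$. A feedback code for either channel is a feedback code for the other, up to the common randomness emitted in the first half of each group. Hence the capacity is divided by exactly $2\log_2q$. By the choice of $q$, an approximation to within $|\cS|^{-\delta}\le q^{-\delta}$ again decides $\Phi$.
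\end{proof}

\section{Algorithms for the Feedback Capacity}\label{sec:alg}

Both algorithms approximate the capacity by a problem with a short horizon $n$. Finite-block bounds with error of order $(\ln|\cS|)/n$ go back to \cite{PWG}, and their numerical evaluation is studied in \cite{NP}. Those bounds involve the best and the worst initial state, which can be far apart when the channel mixes slowly. We avoid this by using a terminal reward or a stationarity constraint.

\subsection{Two Finite-Horizon Problems}
For $w\in\mathbb R^{\cS}$, define
\[
(G_nw)(s)=\max\bigl\{\cI_n+\bE\,w(S_n)\bigr\},\qquad E_n(w)=\max_s\bigl[(G_nw)(s)-w(s)\bigr],
\]
where the first maximum is over policies started from $S_0=s$.

A \emph{flow} is a collection of nonnegative numbers $\mu_t(s,x,y^{t-1})$, $t\in[n]$, such that $\mu_1$ has total mass one and, for $t<n$,
\[
\sum_{x'}\mu_{t+1}(s',x',y^t)=\sum_{s,x}\mu_t(s,x,y^{t-1})\,W(y_t|x,s)\,\one[f(x,s,y_t)=s'] .
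\]
Flows are exactly the laws of $(S_{t-1},X_t,Y^{t-1})$ produced by causal policies with an arbitrary initial distribution. They form a polytope. By \eqref{eq:In}, $\cI_n$ is a continuous concave function on it. Let $A_n$ be the maximum of $\cI_n$ over the flows under which $S_n$ and $S_0$ have the same law.

\begin{lemma}\label{lem:sandwich}
For a strongly connected unifilar FSC, every $n$ and every $w$,
\[
n\CFB\le A_n\le E_n(w)+\ln|\cS| .
\]
Moreover, some integer vector $w$ with $\|w\|_\infty\le n2^{L^{O(1)}}$ satisfies $E_n(w)\le n\CFB+2$.
\end{lemma}

The proof is given in Appendix~\ref{app:sandwich}.

\subsection{Polynomial Space}

\begin{proof}[Proof of Theorem~\ref{thm:alg}, part 1]
Take $n=\lceil(\log_2|\cS|+5)/\varepsilon\rceil$. By Lemma~\ref{lem:sandwich}, the minimum of $E_n(w)$ over the stated range of integer vectors lies in $[n\CFB-\ln|\cS|,\,n\CFB+2]$. These vectors can be enumerated in polynomial space. So it suffices to compute $(G_nw)(s)$ to within $3$ in polynomial space.

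Round all probabilities of a policy to multiples of $2^{-b}$. This changes the law of $(X^n,Y^n)$ by at most $\zeta=n|\cX|2^{-b}$ in total variation. By coupling and Fano's inequality, $H(Y^n)$ changes by at most $\zeta n\ln|\cY|+\ln2$. The other terms of the objective change by at most $\zeta(n\ln|\cY|+2\|w\|_\infty)$. A polynomially large $b$ makes the total change at most $2$.

The optimum over rounded policies satisfies a recursion on unnormalized vectors $a(s)=\Pr(S_t=s,Y^t=y^t)$. With $|a|=\sum_sa(s)$, put
\begin{align*}
K_n(a)&=-|a|\ln|a|+\sum_sa(s)w(s),\\
K_t(a)&=\max_p\Bigl\{-\sum_{s,x}a(s)p(x|s)\eta(x,s)+\sum_yK_{t+1}(a_{p,y})\Bigr\},\qquad 0\le t<n,\\
a_{p,y}(s')&=\sum_{s,x}a(s)p(x|s)W(y|x,s)\one[f(x,s,y)=s'],
\end{align*}
where $p$ ranges over rounded conditional laws. The required optimum is $K_0$ evaluated at the point mass on $s$.

The recursion has depth $n$. Its vectors are exact rationals with polynomially many digits, since each step multiplies a common denominator by a fixed integer of polynomial length. Evaluate the local term at each output history to within $|\cY|^{-n-1}$. There are fewer than $|\cY|^{n+1}$ histories, so the total error is at most $1$. Depth-first evaluation uses polynomial space.
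\end{proof}

\subsection{Polynomial Time at Fixed Accuracy}

\begin{proof}[Proof of Theorem~\ref{thm:alg}, part 2]
Lemma~\ref{lem:sandwich} gives $n\CFB\le A_n\le n\CFB+\ln|\cS|+2$. Put $N=|\cY|^n$. For $p\in[0,1]$,
\[
-p\ln p\ \le\ \min_{a\in\{1/N,2/N,\dots,1\}}\,(a-p-p\ln a)\ \le\ -p\ln p+\frac1N .
\]
The first inequality is the tangent bound. The second follows by taking the smallest grid point $a\ge p$.

Replace each of the $N$ terms of $H(Y^n)$ by this minimum of affine functions. The problem defining $A_n$ becomes a linear program, and its value changes by at most $1$. Round the coefficients $\ln a$ and $\eta(x,s)$ to within $1/(n+1)$. This changes the value by at most $1$ more.

The resulting rational program can be solved in time polynomial in $L$ and $N$, and its value is within $\ln|\cS|+4$ of $n\CFB$. Choose $n$ to be the least integer with $|\cY|^n\ge(64|\cS|)^{\lceil1/\varepsilon\rceil}$. After division by $n$, the error is at most $\varepsilon\ln|\cY|$. Also $N\le|\cY|(2|\cS|)^{O(1/\varepsilon)}$, which gives the running time.
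\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Part 1 of Theorem~\ref{thm:alg} gives membership in $\PSPACE$. Section~\ref{sec:finish} gives hardness on both classes. Bisection on $c$ turns a decision algorithm into an approximation algorithm, and the converse is immediate.
\end{proof}

\section{Policies and Q-graphs of Polynomial Size}\label{sec:small}

A small policy certifies a lower bound on the capacity, and a small Q-graph certifies an upper bound. We apply each certificate to the balanced channel of Section~\ref{sec:finish}, which satisfies \eqref{eq:gap} with $1/\Delta$ polynomial in the length of $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm:small}, part 1]
Let $k=\lceil8/\Delta\rceil$ and $n=\lceil8(\log_2q)/\Delta\rceil$. A certificate consists of a circuit policy of size at most $P(L,k)$, an initial word $M_0$ and an initial input $X_0$. Whenever the circuit returns an invalid probability vector, we replace it by the uniform one.

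Suppose that $\Phi$ is true. By hypothesis, some such policy has rate at least $c+7\Delta/8$. So some block of $n$ consecutive uses contributes at least $n(c+3\Delta/4)$ to the sum \eqref{eq:In}. Conditioning on the input that precedes the block lowers the conditional entropy of its outputs by at most $\ln q\le n\Delta/8$. Given this input and the earlier outputs, the block is a run of the policy from a definite pair $(M_0,X_0)$. Hence some certificate has $\cI_n\ge n(c+5\Delta/8)$.

Suppose that $\Phi$ is false. Any $n$-step run can be repeated indefinitely, with one extra use each time to restore $X_0$. So every certificate has
\[
\cI_n\le(n+1)\CFB\le n\CFB+\ln q\le n(c+\Delta/8).
\]

It remains to estimate
\[
\frac{\cI_n}n=\bE\Biggl[\frac1n\sum_{t=1}^n\ln\frac{W(Y_t|X_t,X_{t-1})}{P(Y_t|Y^{t-1})}\Biggr].
\]
The word $M_t$ is a function of the outputs. Along a sampled run, the forward recursion therefore computes $P(Y_t|Y^{t-1})$ in polynomial time. Since the channel is balanced, each logarithm is at most $\ln30$ in absolute value. By Hoeffding's inequality, $O(\Delta^{-2})$ runs estimate $\cI_n/n$ to within $\Delta/8$ with probability at least $2/3$. This separates the two cases. Thus the true QBFs form a language in $\mathsf{MA}$, and $\mathsf{MA}=\PSPACE$.
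\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}, part 2]
Let $k=\lceil4/\Delta\rceil$, and suppose that $\Phi$ is false. By hypothesis, a Q-graph of polynomial size and a test distribution $\tilde P$ give a bound of at most $c+1/k$.

Multiply $\tilde P$ by $e^{-1/k}$. Round its entries up to positive multiples of a dyadic unit smaller than $(1-e^{-1/k})/q$, and add the missing mass to any one entry at each node. This gives a test distribution $\tilde P'\ge e^{-1/k}\tilde P$ with $O(\log(kq))$ digits per entry. Every reward of the MDP grows by at most $1/k$, so the new bound is at most $c+\Delta/2$.

Take the graph and $\tilde P'$ as a certificate. The largest optimal average reward of a finite MDP is the value of a linear program over its stationary state-action distributions \cite{Puterman}. The bound can therefore be evaluated to within $\Delta/8$ in polynomial time. If $\Phi$ is true, every certificate gives a bound of at least $\CFB\ge c+\Delta$. Thus the false QBFs form a language in $\mathsf{NP}$. Since $\PSPACE$ is closed under complement, $\mathsf{NP}=\PSPACE$.
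\end{proof}

\section{Discussion and Conclusions}\label{sec:conc}

We have shown that approximating the feedback capacity of a strongly connected unifilar FSC to inverse polynomial accuracy is PSPACE-complete. One symbol of input memory is enough, although the encoder knows the state and the optimization is concave. The difficulty lies in the decoder's belief. A belief over $q$ symbols can record $q^{\Omega(1)}$ past outputs, and a nearly optimal encoder may have to respond to all of them.

These results concern the worst case. They do not say that the Ising channel itself is hard, and they do not determine its capacity for alphabets larger than $8$. They show that a method which succeeds at high accuracy on large alphabets must use some structure of the particular channel, under the complexity assumptions stated above.

Two questions remain open. For a fixed error in nats and a growing output alphabet, Theorem~\ref{thm:alg} gives quasi-polynomial time, and we do not know whether polynomial time is possible. For an exponentially small error the problem is PSPACE-hard, and we do not know whether it remains in $\PSPACE$.

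\begin{appendices}

\section{Construction of the Recall Game}\label{app:game}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
We use Shen's protocol \cite{Shen}, arranged so that every message has constant degree.

\emph{Arithmetization.} Replace the occurrences of each variable $z$ in the matrix by distinct new variables $z^1,z^2,\dots$, quantified existentially and innermost. Add two clauses for each of the equalities $z=z^1$, $z^1=z^2$, and so on. The truth value is unchanged, and every variable now occurs at most five times. Write the resulting formula as $\mathsf Q_1z_1\cdots\mathsf Q_nz_n\,\Phi_0(z)$.

Represent each literal by $z_i$ or $1-z_i$, and define
\[
P(z)=\prod_{\text{clauses}}\Bigl(1-\prod_{\text{literals $l$ of the clause}}(1-l)\Bigr).
\]
This polynomial agrees with $\Phi_0$ on $\{0,1\}^n$ and has degree at most $5$ in each variable. For a polynomial $p$, write $p|_0$ and $p|_1$ for the results of setting $z_i=0$ and $z_i=1$. Define the operators
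\[
\forall_i\,p=p|_0\cdot p|_1,\qquad \exists_i\,p=1-(1-p|_0)(1-p|_1),\qquad \mathsf L_i\,p=(1-z_i)\,p|_0+z_i\,p|_1 .
\]
Let $O_1\cdots O_K$ be the sequence
\[
\mathsf Q_1\,\mathsf L_1\ \ \mathsf Q_2\,\mathsf L_1\mathsf L_2\ \cdots\ \mathsf Q_n\,\mathsf L_1\cdots\mathsf L_n ,
\]
and put $p_j=O_{j+1}\cdots O_KP$, with $p_K=P$.

The operator $\mathsf L_i$ preserves the values on Boolean points. Hence $p_0$ is the constant $1$ if $\Phi$ is true and $0$ if it is false. The operator $\mathsf L_i$ also makes the degree in $z_i$ at most $1$ and raises no other degree. So each quantifier acts on a multilinear polynomial, and every $p_j$ has degree at most $5$ in each variable.

\emph{The protocol.} Work over a field $\bF$ of size $2^k$, where $10K\le2^k<20K$. Before round $j$, the verifier has values $a_i\in\bF$ for the variables quantified so far, and a claim $b$ for the value $p_{j-1}(a)$. Initially $b=1$.

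Suppose that $O_j$ acts on $z_i$. The prover sends a univariate polynomial $h$ of degree at most $5$. The honest message is $p_j$ as a function of $z_i$, with the other variables set according to $a$. For $O_j=\forall_i$, $\exists_i$ or $\mathsf L_i$, respectively, the verifier checks that $b$ equals
\[
h(0)h(1),\qquad 1-(1-h(0))(1-h(1)),\qquad\text{or}\qquad(1-a_i)h(0)+a_ih(1).
\]
It then draws a new uniform $a_i\in\bF$ and sets $b=h(a_i)$. After round $K$, it checks that $b=P(a)$.

If $\Phi$ is true, honest messages pass every check. If a claim is false and the check of its round passes, then $h$ differs from the honest message. The two polynomials agree on at most five points, so the next claim is false except with probability $5/|\bF|$. A false formula is therefore accepted with probability at most $5K/|\bF|\le1/2$.

\emph{The game.} Give each message $h$ one step. Follow it by $k$ steps whose coins are the bits of the new $a_i$. The verifier does not store these coins. It needs a value $a_i$ in three places: to check an operator $\mathsf L_i$, to evaluate $h(a_i)$, and to evaluate a literal of $P$. Each time, insert $k$ read steps in which the prover enters the bits of $a_i$. Their pointers $\tau$ indicate the most recent drawing of $a_i$. This schedule depends on $\Phi$ alone and has polynomial length. Add idle steps so that $T\ge32$ is a power of two.

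Evaluate $P$ one clause at a time. The verifier then needs to store only the following:
\begin{itemize}
\item the claim $b$ and the six coefficients of $h$;
\item the field element being entered, and two running products;
\item the last sign entered, and a flag that records whether a check has failed.
\end{itemize}
There are at most $4|\bF|^{10}$ such configurations, which is polynomial in the length of $\Phi$. Let layer $t$ consist of the configurations reachable after step $t$, and let the edges correspond to the prover's choices. In a read layer, $e(v)$ is the sign just entered. A final configuration is accepting if no check has failed. The graph can be constructed in polynomial time.

If $\Phi$ is true, honest messages and truthful reads always win. Suppose that $\Phi$ is false, and fix a strategy in the game. Each of its messages is chosen before the coins that test it, so it defines a prover for the protocol. When all reads are truthful, the game performs exactly the checks of the protocol. The probability of winning is therefore at most $1/2$.
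\end{proof}

\section{Finite-Horizon Bounds}\label{app:sandwich}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Write $C=\CFB$. The map $G_n$ is monotone and commutes with the addition of constants. It also satisfies
\begin{equation}\label{eq:concat}
G_{n'}G_nw\le G_{n'+n}w .
\end{equation}
To see this, run an optimal $n'$-step policy for the terminal reward $G_nw$, and then an optimal $n$-step policy for the state reached. The conditional entropy of the later outputs can only decrease if that state is added to the conditioning, which gives \eqref{eq:concat}.

\emph{The inequality $nC\le A_n$.} Take an optimal policy for $Kn$ steps from a state $s$. Each of its $K$ blocks of length $n$ defines a flow, with the outputs of earlier blocks regarded as private randomness. Let $\bar\mu_K$ be the average of these flows. Subadditivity of entropy and concavity give
\[
(G_{Kn}0)(s)\le K\,\cI_n(\bar\mu_K).
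\]
Under $\bar\mu_K$, the laws of $S_0$ and $S_n$ differ by at most $1/K$ in total variation. Divide by $K$, and let $K\to\infty$ along a subsequence on which $\bar\mu_K$ converges. The limit is feasible for $A_n$, and Theorem~\ref{thm:cap} gives $nC\le A_n$.

\emph{The inequality $A_n\le E_n(w)+\ln|\cS|$.} Take an optimal flow for $A_n$. We have $H(Y^n)\le H(Y^n|S_0)+\ln|\cS|$. Conditioning on $S_0$ and using the equality of the laws of $S_0$ and $S_n$, we get
\[
A_n-\ln|\cS|\le\bE\bigl[(G_nw)(S_0)-w(S_n)\bigr]=\bE\bigl[(G_nw)(S_0)-w(S_0)\bigr]\le E_n(w).
\]

\emph{Dependence on the initial state.} Let $p_*\ge2^{-L}$ be the smallest positive transition probability, and put $M=|\cS|p_*^{-|\cS|}$. Fix a target state $s$. In every other state, choose an input that has positive probability of moving one step along a shortest path to $s$. From any state, this deterministic rule reaches $s$ within $|\cS|$ steps with probability at least $p_*^{|\cS|}$. Its expected hitting time is therefore at most $M$. The hitting time is determined by the outputs.

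Starting from $s'$, follow this rule until $s$ is reached, and then use the optimal $N$-step policy for $s$. Stop at time $N$. Given the outputs up to the hitting time, the later terms of \eqref{eq:In} are those of the optimal policy. Stopping removes at most $M$ of them on average, and each is at most $\ln|\cY|$. Hence
\[
(G_N0)(s')\ge(G_N0)(s)-M\ln|\cY| .
\]
Iterating \eqref{eq:concat} gives $G_{KN}0\ge K\min_{s'}(G_N0)(s')$. So $\min_{s'}(G_N0)(s')\le NC$ by Theorem~\ref{thm:cap}. Together, these inequalities give
\begin{equation}\label{eq:span}
(G_N0)(s)\le NC+M\ln|\cY|\qquad\text{for all $N$ and $s$}.
\end{equation}

\emph{A good vector $w$.} Put $K=\lceil M\ln|\cY|\rceil$ and $\nu=nC+1$. Define $w_j=G_n^j0-j\nu$ for $0\le j\le K$, where $G_n^j$ is the $j$th iterate. By \eqref{eq:concat} and \eqref{eq:span}, $w_K\le0=w_0$. Let $w^\circ=\min_{0\le j<K}w_j$, taken coordinatewise. Monotonicity gives
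\[
G_nw^\circ\le\min_{0\le j<K}G_nw_j=\nu+\min_{1\le j\le K}w_j\le\nu+w^\circ .
\]
Also $-K\nu\le w^\circ\le0$. Round $w^\circ$ down to an integer vector $w$. Then $E_n(w)\le\nu+1=nC+2$, and
\[
\|w\|_\infty\le K(n\ln|\cY|+1)+1\le n2^{L^{O(1)}} .\qedhere
\]
\end{proof}

\end{appendices}
\end{document}
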